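\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\medskip\noindent{\sc Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf The joint laws of the extrema and value of a martingale
determine a unique Markov model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prices of all double-barrier options on an asset amount to the joint
laws, one for each maturity, of its running minimum, current value and
running maximum. We prove that these laws belong to exactly one Markov
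model, provided that the local variance they imply is locally bounded above
and away from zero. No continuity is needed. We also characterize the
families of laws which arise in this way. The model is strong Markov, and is
complete from any positive time onwards. This is the counterpart for barrier
options of the results of Dupire, Gy\"ongy and Lowther for calls. It cannot
be deduced from uniqueness for the underlying stochastic differential
equation, which may fail.
\end{abstract}

\section{Introduction.}\label{intro}
Let $X$ be a continuous local martingale started at zero, and write
\[
I_t\equiv\inf_{u\le t}X_u,\qquad S_t\equiv\sup_{u\le t}X_u,\qquad
Z_t\equiv(I_t,X_t,S_t).
\]
If $X$ is the gain on a discounted asset, then to know the law $m_t$ of
$Z_t$ for every $t$ is to know the prices of the double-barrier options of
all strikes, barriers and maturities. We ask which families $m=(m_t)$ can
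occur and, above all, whether such a family singles out a model for $X$.

At a single date, the possible laws of $(X,S)$ were found by Rogers
\cite{R}. Duembgen \& Rogers \cite{DR}, whose paper is our starting point,
added the minimum and the direction of the last excursion in the case of a
stopped random walk. Cox \& Ob\l\'oj \cite{CO} gave sharp bounds for the
triple in continuous time, and Spoida \cite{Sp} studied the consistency of
traded call and single-barrier prices. The law at one date leaves the
dynamics undetermined, and the purpose of these results is to bound prices.

With all dates, and with $X$ in place of $Z$, the theory is complete.
Kellerer \cite{Ke} characterized the marginals of a martingale, and
Gy\"ongy \cite{Gy} and Dupire \cite{Du} found a diffusion which fits them.
Lowther \cite{Lo} proved that a continuous strong Markov martingale is
{\em determined} by its marginals. This last result is special to dimension
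one, and is false in the plane \cite{PRS}.

Less is known when the extrema are included. If
$d\langle X\rangle_t=\alpha_t\,dt$ and $a(t,z)=E[\alpha_t\,|\,Z_t=z]$, then
Brunick \& Shreve \cite{BS} show that {\em some} weak solution of
\begin{equation}
dX_t=\sqrt{a(t,I_t,X_t,S_t)}\;dW_t \label{sde}
\end{equation}
has the same laws $m_t$. Hambly, Mariapragassam \& Reisinger \cite{HMR}
give a Dupire formula for $a$ in the one-sided case. Uniqueness and the
Markov property have been obtained from well-posedness of \eqref{sde}, which
for the running maximum is known when the coefficient is locally Lipschitz
\cite{BS}, or time-homogeneous, elliptic and H\"older continuous \cite{FL}.
As is pointed out in \cite{BS}, it is hard to ensure that a conditional
expectation has any such regularity.

We shall show that none is needed. If $a$ is merely measurable, with $a$
and $1/a$ locally bounded, then {\em exactly one Markov model has the
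marginals $m$}. This applies in particular to every continuous martingale
whose volatility stays between two positive constants. The result is
Theorem \ref{main}, proved in Section \ref{S2}. In Section \ref{example} we
see that under the same hypothesis \eqref{sde} can have several Markov
solutions, so the prices determine the model even when its coefficient does
not. Section \ref{hedge} shows that claims can be hedged perfectly in the
model.

Two solutions of \eqref{sde} can part company only when $X$ is at one of its
extrema. As in Lowther's work \cite{Lo0,Lo}, we pair a solution of the
backward equation for one model with a solution of the forward equation for
the other. Because only one extremum moves at a time, equality of the
marginals cancels the first-order error in this pairing, leaving a quadratic
remainder reminiscent of the commutators of DiPerna \& Lions \cite{DL}. We
bound the remainder by the quadratic variation which a bounded martingale
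accumulates in a thin layer {\em near, but not touching,} the extrema. There
are infinitely many disjoint layers, so the bound can be made small.

\section{The main result.}\label{S2}
The process $Z$ lives in
$\sX\equiv\{(i,x,s): i\le x\wedge0,\ s\ge x\vee0\}$, and
\[
D(z)\equiv(s-x)\wedge(x-i)
\]
is the distance to the nearer extremum. We write $H_b$ for the hitting time
of $b$ by $X$, and $(\sF_t)$ for the usual augmentation of the filtration
of $X$.

A {\em model} is the law of a continuous local martingale $X$ with $X_0=0$
and $d\langle X\rangle_t=\alpha_t\,dt$ for some process $\alpha$. Its
{\em marginals} are the laws of the variables $Z_t$. It is {\em Markov at
$t$} if $(Z_u)_{u\le t}$ and $(Z_u)_{u\ge t}$ are conditionally independent
given $Z_t$, and {\em Markov} if this holds for all $t$. A {\em solution} is
a model with $\alpha_t=a(t,Z_t)$; solutions started from $(t,z)$ are defined
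likewise.

Throughout this section, $m=(m_t)_{t\ge0}$ is a weakly continuous family of
probabilities on $\sX$ with $m_0=\delta_0$, and
$a:(0,\infty)\times\sX\to(0,\infty)$ is a Borel function such that
\begin{equation}
\text{$a$ and $1/a$ are bounded on compact sets,}\qquad
\int_0^t m_u(a(u,\cdot))\,du<\infty\quad\forall t. \label{hyp}
\end{equation}

\begin{definition}
The family $m$ is {\em consistent, with local variance $a$}, if some model
has marginals $m$ and satisfies $E[\alpha_t\,|\,Z_t]=a(t,Z_t)$ for almost
every $t$.
\end{definition}

\subsection{Necessity.}
Let ${\mathcal D}$ be the class of functions
$f(z)=F(x,(s-x)^2,(x-i)^2)$ with $F\in C_c^\infty(\R^3)$. These satisfy
$f_s=0$ on $\{x=s\}$ and $f_i=0$ on $\{x=i\}$. By It\^o's formula, a
consistent family therefore satisfies
\begin{equation}
m_t(f)=f(0)+\frac12\int_0^t m_u\bigl(a(u,\cdot)f_{xx}\bigr)\,du
\qquad(f\in{\mathcal D},\ t\ge0). \label{fwd}
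\end{equation}
The marginals also fix several other features of a model. Put
$\sX_n\equiv\{z\in\sX: i>-n,\ s<n\}$ and $\zeta_n\equiv H_n\wedge H_{-n}$.

\begin{proposition}\label{p1}
Let $m$ be consistent with local variance $a$, and let $X$ be any continuous
local martingale with marginals $m$.
\begin{itemize}
\item[(a)] For Borel $\varphi\ge0$,
$E\int\varphi(t,Z_t)\,d\langle X\rangle_t=\int m_t((a\varphi)(t,\cdot))\,dt$.
\item[(b)] If the law of $X$ is a Markov model, then it is a solution.
\item[(c)] The law of $(\zeta_n,Z_{\zeta_n})$ on $\{\zeta_n<\infty\}$ is
determined by $m$.
\end{itemize}
\end{proposition}

\pf (a) For $\varphi$ bounded with compact support in $\sX$, let
$G\varphi(z)$ be the mean of $\int_0^\infty\varphi(Z_u)\,du$ for Brownian
motion and its extrema started from $z$. This function is bounded. Write $X$
as a time-changed Brownian motion, and use the strong Markov property at the
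stopping time $\langle X\rangle_t$ to get
\[
E\int_0^t\varphi(Z_u)\,d\langle X\rangle_u=G\varphi(0)-m_t(G\varphi).
\]
So the left side of (a) depends only on $m$, and can be computed in the
model which makes $m$ consistent.

(b) For almost every $t$, $\alpha_t$ is almost surely both the left and the
right derivative of $\langle X\rangle$ at $t$. It is therefore conditionally
independent of itself given $Z_t$, and so is a function of $Z_t$. By (a),
that function is $a(t,\cdot)$.

(c) As in Proposition 1 of \cite{DR}, optional sampling gives for $b,c>0$
\[
(b+c)\,P(H_b\le t,\ H_b<H_{-c})=c-m_t(c+x;\ s<b,\ i>-c).
\]
Take $b=n$ and $c\le n$, and argue symmetrically for exit at $-n$. \done

\subsection{Sufficiency.}
We can now state the main result.

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] The family $m$ is consistent with local variance $a$ if and only
if \eqref{fwd} holds.
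\item[(ii)] In that case there is exactly one Markov model with marginals
$m$. It solves \eqref{sde}, and it is strong Markov: for $t_1>0$ and bounded
Borel $f$ there is a Borel $w$ such that
$E[f(Z_{t_1})\,|\,\sF_\tau]=w(\tau,Z_\tau)$ on $\{0<\tau<t_1\}$ for every
stopping time $\tau$.
\end{itemize}
\end{theorem}

\noindent{\sc Proof of (i).} We use the superposition principle in the form
of \cite[Theorem 1.1]{BRS}. Suppose that a weakly continuous family
$(\mu_t)_{t\le T}$ of probabilities on $\R^k$ solves the Fokker--Planck
equation with Borel covariance $A$ and drift $b$, both locally
$\mu_t\,dt$-integrable, and that
$(\|A\|+|b\cdot y|)(1+|y|)^{-2}$ is $\mu_t\,dt$-integrable. Then $(\mu_t)$
are the marginals of a continuous solution of the martingale problem.

Let $\mu_t$ be the image of $m_t$ under the injective map
$z\mapsto y=(x,(s-x)^2,(x-i)^2)$. Then \eqref{fwd} is the Fokker--Planck
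equation with
\[
A=a\,ee^T,\qquad e=(1,-2\sqrt{y_2},2\sqrt{y_3})^T,\qquad b=a\,(0,1,1)^T,
\]
and \eqref{hyp} gives the integrability. Joining solutions at integer
times, we obtain a process $(X,U,V)$ started at zero, with marginals
$\mu_t$, in which $X$ is a local martingale with $d\langle X\rangle=a\,dt$
and
\[
dU=-2\sqrt U\,dX+d\langle X\rangle,\qquad
dV=2\sqrt V\,dX+d\langle X\rangle .
\]
The processes $(S-X)^2$ and $(X-I)^2$ solve the same equations. These are
time-changed squared Bessel equations, for which pathwise uniqueness holds.
Hence $U=(S-X)^2$ and $V=(X-I)^2$, and the law $Q$ of $X$ is a solution with
marginals $m$. \done

The rest of this section proves (ii). We first reduce it to the case where
\begin{equation}
\text{$a$ and $1/a$ are bounded on $[t_0,t_1]\times\sX$ whenever
$0<t_0<t_1$.} \label{U}
\end{equation}
For a solution $P$, let $P^{(n)}$ be the model which follows $P$ until
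$\zeta_n$ and then continues as a standard Brownian motion. It is a solution
for the coefficient equal to $a$ on $\sX_n$ and to $1$ elsewhere, which
satisfies \eqref{U}. By Proposition \ref{p1}(c) its marginals depend only on
those of $P$. Since $Z$ never returns to $\sX_n$, it is Markov if $P$ is.

Suppose that (ii) is known under \eqref{U}. Two Markov models with marginals
$m$ are solutions by Proposition \ref{p1}(b), and have the same $P^{(n)}$
for all $n$, so they coincide. For existence, let $P_n$ be the Markov model
with the marginals of $Q^{(n)}$. Uniqueness gives $(P_{n+1})^{(n)}=P_n$, and
$P_n(\zeta_n\le t)=1-m_t(\sX_n)\to0$. So there is a solution $P$ with
marginals $m$ which agrees with each $P_n$ until $\zeta_n$. If $f$ vanishes
off $\sX_n$, then $E[f(Z_{t_1})\,|\,\sF_\tau]$ is zero when
$Z_\tau\notin\sX_n$, and otherwise is the same under $P$ as under $P_n$.
Thus $P$ inherits both Markov properties.

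{\em From now on we assume \eqref{U}.} Let $\lambda\le a\le\Lambda$ on the
time interval under discussion. We shall use four facts.
\begin{itemize}
\item[(F1)] The conditional law of a solution after a stopping time $\tau$
is almost surely a solution from $(\tau,Z_\tau)$. Solutions may be mixed and
concatenated.
\item[(F2)] For fixed $(i,s)$, the one-dimensional martingale problem with
variance $a(t,i,x,s)$, extended by $\lambda$ off $[i,s]$, is well posed
\cite[Exercise 7.3.3]{SV}. We call its solution the {\em frozen diffusion}.
It is strong Markov, and its law is measurable in the starting point and in
$(i,s)$. Every solution from $(t,z)$ follows it until $D=0$.
\item[(F3)] After $\tau$, $X-X_\tau$ is a Brownian motion $B$, independent
of $\sF_\tau$, run on a clock of speed between $\lambda$ and $\Lambda$.
\item[(F4)] For a solution and $t>0$, $P(D(Z_t)=0)=0$.
\end{itemize}
To see (F4), let $u<t$ and $r=\sqrt{t-u}$. With a fixed probability $c>0$,
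the Brownian motion started at $u$ stays in $(-3r,3r)$ until $\Lambda r^2$,
and is displaced by more than $r$ towards the farther extremum throughout
$[\lambda r^2,\Lambda r^2]$. Thus $P(D(Z_t)>0\,|\,\sF_u)\ge c$ on
$\{S_u-I_u>6r\}$. Let $u\uparrow t$ and use martingale convergence.

\subsection{Reference laws.}
Near the maximum, a bounded change of measure steers {\em every} solution to
one and the same law. Moreover the change of measure can be made to act
mostly away from the maximum.

\begin{proposition}\label{p2}
Let $d>0$, $\delta=d^2$ and $\lambda\le a\le\Lambda$ on
$[t,t+3\delta]\times\sX$. For $b\ge0\ge i$ with $i<b-3d$ there is a
probability $\nu_{t,b,i}$ on $\sX$, measurable in $i$, with the following
property. Let $K\ge1$, let $P$ be a solution, $\tau$ a stopping time, and
$G\in\sF_\tau$ an event on which
\[
t\le\tau\le t+\delta,\quad S_\tau-X_\tau\le Kd,\quad 0\le b-S_\tau\le Kd,
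\quad S_\tau-I_\tau>(2K+6)d.
\]
Then there is a weight $0\le Y\le C_K$, determined by the path up to
$t+3\delta$ and vanishing unless $b\le S_{t+3\delta}<b+d$, such that on $G$
\begin{equation}
E[Y\varphi(Z_{t+3\delta})\,|\,\sF_\tau]=\nu_{t,b,I_\tau}(\varphi)
\label{steer}
\end{equation}
for bounded Borel $\varphi$. For every bounded martingale $M$ and
$0<\eta\le1$ we have on $G$
\begin{multline}
\bigl(E[YM_{t+3\delta}\,|\,\sF_\tau]-M_\tau\bigr)^2\\
\le E\Bigl[\int_{(\tau,\tau^*]}
\bigl(C_K\one_{\{\eta d\le D(Z_u)\le(K+3)d\}}+\omega_K(\eta)\bigr)\,d[M]_u
\Bigm|\sF_\tau\Bigr]. \label{poincare}
\end{multline}
Here $\tau^*$ is the earliest of $t+3\delta$, the first time that $S>b+d$,
and the first time by which $D$ has visited $0,2d,0$ in that order since
$\tau$. The constant $C_K$ and the function $\omega_K$ depend only on
$K,\lambda,\Lambda$, and $\omega_K(0+)=0$.
\end{proposition}

\pf By scaling take $d=1$. The weight is a product $Y=Y'Y''$, whose first
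factor fixes the law of $S$ and whose second fixes the law of $X$.

Let $B$ be as in (F3), and put $y=S_\tau-X_\tau$, $y'=b-S_\tau$. Let $F$ be
the event that $B$ reaches $y$ before $-1$ and before time $\lambda/2$, and
then within a further time $\lambda/2$ falls $2$ below its running maximum.
Let $y+\xi$ be the maximum at the first such fall. On $F$, the variable
$\xi$ has the defective density $p(y)q(\xi)$, where $p(y)$ is the
probability of the first requirement. By excursion theory, $2q(\xi)$ is the
probability that a Brownian motion rises by $\xi$ without a fall of $2$, in
a time which, added to an independent three-dimensional Bessel passage time
from $0$ to $2$, is at most $\lambda/2$. Both $p$ and $q$ are positive and
continuous, so
\[
Y'\equiv\frac{\one_F\,\one_{\{y'\le\xi<y'+1\}}}{p(y)q(\xi)}
\]
is bounded uniformly in $(y,y')\in[0,K]^2$. On $F$ the fall is completed at
a real time $\rho\le\tau+1\le t+2$, and $Z_\rho=(i,s-2,s)$ with $i=I_\tau$.
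Under the weight $Y'$, $s$ is uniform on $[b,b+1)$.

Next let $J_1=(s-\frac52,s-\frac32)$ and $J_2=(s-3,s-1)$. Take independent
frozen diffusions $X^1$ and $X^2$, started from $s-2$ at times $t+2$ and
$\rho$ respectively. Let $\kappa_{i,s}$ be the law of $X^1_{t+3}$ given that
$X^1$ stays in $J_1$, and let $k$ be the defective law of $X^2_{t+3}$ killed
on leaving $J_2$. We claim that
\begin{equation}
k\ge c\,\kappa_{i,s},\qquad c=c(\lambda,\Lambda)>0. \label{minor}
\end{equation}
By (F3), $X^1$ stays in $J_1$ with probability bounded below. Also with
probability bounded below, $X^2$ stays in $J_2$ and crosses $J_1$ during
$[t+2,t+3]$: it is enough that its Brownian motion stay in $J_2$ for time
$3\Lambda$, crossing $J_1$ in every window of length $\lambda$. When both
events occur the paths meet. Following $X^2$ until they meet and $X^1$
afterwards gives a copy of $X^2$, by the strong Markov property; this is the
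coupling used in \cite{Ho}. This proves \eqref{minor}.

Let $Y''$ be a jointly measurable version of
$(d\kappa_{i,s}/dk)(X_{t+3})$ if $X$ stays in $J_2$ on $[\rho,t+3]$, and
zero otherwise. By (F1) and (F2), \eqref{steer} holds with
\[
\nu_{t,b,i}(\varphi)\equiv\int_b^{b+1}\!\!\int\varphi(i,x,s)\,
\kappa_{i,s}(dx)\,ds .
\]

The martingale $Y_u\equiv E[Y\,|\,\sF_u]$ equals $1$ at $\tau$ and is
constant after $\tau^*$. It moves only while $D=S-X\le K+3$, and after
$\rho$ only while $D\ge1$. Up to $\rho$ it is a time change of the It\^o
representation $Y'=1+\int_0^\lambda\theta_v\,dB_v$. Now $Y'$ is
$L^2$-continuous in $(y,y')\in[0,K]^2$, so the processes $\theta^2$ are
uniformly integrable for $dv\times P$. On the Brownian clock, $S-X$ is a
reflecting Brownian motion started from $y$, so the set where it is less
than $\eta$ has $dv\times P$-measure $O(\eta)$, uniformly in $y$. Hence
\[
E\Bigl[\int_{(\tau,\tau^*]}\one_{\{D\notin[\eta,K+3]\}}\,d[Y]
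\Bigm|\sF_\tau\Bigr]\le\tfrac12\,\omega_K(\eta),\qquad \omega_K(0+)=0 .
\]
The left side of \eqref{poincare} is the square of
$E[\int_{(\tau,\tau^*]}d[M,Y]\,|\,\sF_\tau]$. Split the integral according
to whether $D\in[\eta,K+3]$, apply the Kunita--Watanabe inequality to each
part, and enlarge $C_K$. \done

Of course there is a mirror image of Proposition \ref{p2} at the minimum.

\subsection{Comparison of two solutions.}
The next result is the heart of the proof. It yields both uniqueness and
existence.

\begin{proposition}\label{p3}
Let $0<t_0<t_1$ and $\varepsilon>0$. There is a finite set
$\sT\subset[t_0,t_1]$ such that, if $P$ and $P'$ are solutions with
marginals $m$, both Markov at every time in $\sT$, then
\[
\bigl|(E-E')[h(Z_{t_0})f(Z_{t_1})]\bigr|\le\varepsilon
\]
for all Borel $f,h$ bounded by $1$.
\end{proposition}

\pf Let $\lambda\le a\le\Lambda$ on $[t_0/2,t_1]\times\sX$. Take a large
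integer $n$, put $\delta=d^2=(t_1-t_0)/n$, $u_k=t_0+k\delta$ and
$z_k\equiv Z_{u_k}$, and suppose that $P,P'$ are Markov at each $u_k$. All
constants and error terms below are uniform in $P,P',f,h$. Constants $C$ do
not depend on $d$, or on the parameters $K,\eta$, which are fixed before $d$
is taken small.

\medskip\noindent{\em Step 1: telescoping.} Choose Borel functions bounded
by $1$ with
\[
w_k(z_k)=E[f(z_n)\,|\,z_k],\qquad g_k(z_k)=E'[h(z_0)\,|\,z_k].
\]
By the two Markov properties, the mean of $g_k(z_k)w_{k+1}(z_{k+1})$ is
$m_{u_k}(g_kw_k)$ under $P$, and $m_{u_{k+1}}(g_{k+1}w_{k+1})$ under $P'$.
Let $A_k$ be the event that $D(Z)$ vanishes somewhere in $[u_k,u_{k+1}]$. By
(F2), the law of $(z_k,z_{k+1})$ on $A_k^c$ is the same under $P$ and $P'$.
Therefore
\begin{equation}
(E-E')[h(z_0)f(z_n)]=\sum_{k=0}^{n-1}(E-E')[g_k(z_k)w_{k+1}(z_{k+1});A_k],
\label{tel}
\end{equation}
and {\em each of $z_k$, $z_{k+1}$ separately has the same law on $A_k$ under
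$P$ and $P'$}. In particular $P(A_k)$ is the same for every solution with
marginals $m$, so by (F4) the last two terms of \eqref{tel} are $o(1)$ as
$d\to0$. From now on $k\le n-3$.

Call the $k$th interval {\em regular} if $S_{u_k}-I_{u_k}\ge8\sqrt d$ and
$X$ oscillates by at most $\sqrt d$ on it. By (F3), it is irregular with
probability at most $Ce^{-c/d}$. Also $S_{t_1}-I_{t_1}\in L^2$ by
\eqref{hyp}. So irregular paths contribute $O(d^3)$ to the mean of any
variable bounded by $C(1+(S_{t_1}-I_{t_1})/d)$, and $o(1)$ after summing
over $k$.

On a regular interval at most one extremum is touched. Let $G_k$ be the
event that the interval is regular and the maximum is touched. We treat
$G_k$ only, the minimum being symmetrical. On $G_k$ the minimum is constant,
and both $z_k$ and $z_{k+1}$ lie in $\{s-x<x-i\}$; on the symmetrical event
neither does. Multiplying by the indicator of this set and using the
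italicized statement, we obtain
\begin{equation}
(E-E')[\varphi_1(z_k)+\varphi_2(z_{k+1});G_k]=O(d^3)\qquad
\text{if }|\varphi_1|,|\varphi_2|\le C(1+s/d). \label{transfer}
\end{equation}

\medskip\noindent{\em Step 2: removing the first-order terms.} Fix $k$, and
for integers $l\ge0$ put
\[
\gamma_l(i)=\nu_{u_k,(l+1)d,i}(g_{k+3}),\qquad
\psi_l(i)=\nu_{u_k,(l+1)d,i}(w_{k+3}),
\]
with the value $0$ where $\nu$ is undefined. We evaluate these at
$i=I_{u_k}$, and write
\[
j=\lfloor S_{u_k}/d\rfloor,\quad j+q=\lfloor S_{u_{k+1}}/d\rfloor,\quad
g=g_k(z_k),\quad w=w_{k+1}(z_{k+1}).
\]
With $\Theta_l=\sum_{0\le r<l}\gamma_r(\psi_{r+1}-\psi_r)$, we have the
identity
\[
gw=\{g\psi_j-\Theta_j\}+\{\gamma_{j+q}(w-\psi_{j+q})+\Theta_{j+q}\}+R,
\]
where
\[
R=(g-\gamma_j)(w-\psi_j)+(\gamma_j-\gamma_{j+q})(w-\psi_{j+q})
+\sum_{l=j}^{j+q-1}(\gamma_j-\gamma_l)(\psi_{l+1}-\psi_l).
\]
On $G_k$ the first brace is a function of $z_k$ and the second a function of
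$z_{k+1}$. By \eqref{transfer}, only $R$ contributes to \eqref{tel}. Put
$\beta_0=|g-\gamma_j|$, $\chi_*=|w-\psi_{j+q}|$, and for $p\ge1$
\[
\beta_p=|\gamma_{j+p}-\gamma_{j+p-1}|,\qquad
\chi_p=|\psi_{j+p}-\psi_{j+p-1}| .
\]
Then
\begin{equation}
|R|\le\sum_{p=0}^q\beta_p\,(\chi_{p+1}+\dots+\chi_q+\chi_*). \label{R}
\end{equation}

\medskip\noindent{\em Step 3: energy estimates.} Let
$M_t=E[f(Z_{t_1})\,|\,\sF_t]$ under $P$, and set
\begin{equation}
\sE(d)=E\int_{(t_0,t_1]}\one_{\{\eta d\le D(Z_u)\le(K+3)d\}}\,d[M]_u,\qquad
e=C_K\sE(d)+\omega_K(\eta). \label{energy}
\end{equation}
Let
$\chi^2\equiv\chi_1^2+\dots+\chi_q^2+\chi_*^2\one_{\{D(z_{k+1})\le Kd\}}$,
and let $\Sigma[\,\cdot\,]$ stand for either $\sum_kE[\,\cdot\,;G_k]$ or
$\sum_kE'[\,\cdot\,;G_k]$. We claim that
\begin{equation}
\Sigma[\beta_0^2+\dots+\beta_q^2]\le C,\qquad
\Sigma[\chi^2]\le Ce+o(1),\qquad \Sigma[\chi_*^2]\le C. \label{three}
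\end{equation}
Each of the three variables has the form required in \eqref{transfer},
because a sum over the levels crossed is a difference of two partial sums.
So it is enough to prove the first bound under $P'$ and the others
under $P$.

Let $\tau_0$ be the first time from $u_k$ on at which $X=S$, and let
$\tau_p=H_{(j+p)d}$ for $p\ge1$. Let $G_{k,p}\in\sF_{\tau_p}$ be the event
that $\tau_p\le u_{k+1}$ and that regularity has not been violated by time
$\tau_p$. It contains $G_k\cap\{p\le q\}$, and differs from that event only
by irregular paths. On $G_{k,p}$, for each value of $j$, Proposition
\ref{p2} applies at $\tau_p$, with any $K\ge1$, to the reference law of
index $l=j+p$. If $p\ge1$ it also applies with $l=j+p-1$.

Under $P'$, \eqref{steer} gives
$\gamma_l-g=E'[Y(g_{k+3}(z_{k+3})-g)\,|\,\sF_{\tau_p}]$ for these $l$. Hence
on $G_{k,p}$
\[
\beta_p^2\le C\,E'\bigl[(g_{k+3}(z_{k+3})-g_k(z_k))^2\,
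\one_{\{j+p\le S_{u_{k+3}}/d<j+p+2\}}\bigm|\sF_{\tau_p}\bigr].
\]
The indicators sum over $p$ to at most $2$. Since $g_k(z_k)$ is a reversed
martingale under $P'$, bounded by $1$, the first bound in \eqref{three}
follows, in the slightly stronger form
$\sum_{k,p}E'[\beta_p^2;G_{k,p}]\le C$.

Under $P$, the Markov property at $u_{k+3}$ and \eqref{steer} give
$\psi_l=E[YM_{u_{k+3}}\,|\,\sF_{\tau_p}]$, so \eqref{poincare} bounds
$(\psi_l-M_{\tau_p})^2$. On $(\tau_p,\tau_p^*]$ we have $u_k<u\le u_{k+3}$
and $j+p\le S_u/d\le j+p+2$, so each instant is counted for at most nine
pairs $(k,p)$. Since $E\int_{(t_0,t_1]}d[M]\le1$,
\begin{equation}
\sum_{k,p}\sum_lE[(\psi_l-M_{\tau_p})^2;G_{k,p}]\le Ce. \label{psi}
\end{equation}
This deals with $\chi_1^2+\dots+\chi_q^2$.

In estimating $\chi_*$ we may replace $w$ by $M_{u_{k+1}}$, by Jensen's
inequality, since $w$ is its conditional mean given $(Z_u)_{u\le u_{k+1}}$.
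On $G_k\cap\{D(z_{k+1})\le Kd\}$, apply \eqref{poincare} with $\tau=u_{k+1}$
and $l=j+q$. This completes the second bound. For the third,
\[
|M_{u_{k+1}}-\psi_{j+q}|\le|M_{u_{k+1}}-M_{\tau_q}|+|M_{\tau_q}-\psi_{j+q}|.
\]
The square of the first term is at most
$\sum_p(M_{\tau_{p+1}\wedge u_{k+1}}-M_{\tau_p\wedge u_{k+1}})^2$, whose
means sum over $k$ to at most $1$. The second term is covered by \eqref{psi}
with $K=\eta=1$. This proves \eqref{three}.

\medskip\noindent{\em Step 4: choice of scale.} Let $O_p$ be $1$ plus
$d^{-1}$ times the oscillation of $X$ on $[\tau_p,u_{k+1}]$. On
$G_k\cap\{p\le q\}$ we have $q+1-p\le2O_p$ and $D(z_{k+1})\le O_pd$. Since
$\sum_{p\le q}(q+1-p)^{-2}\le2$, \eqref{R} and the Cauchy--Schwarz
inequality give
\[
|R|\le C\Bigl(\sum_{p=0}^q\beta_p^2O_p^3\Bigr)^{1/2}\chi
+C\Bigl(\sum_{p=0}^q\beta_p^2O_p^3\one_{\{O_p>K\}}\Bigr)^{1/2}\chi_* .
\]
Now $\beta_p$ is $\sF_{\tau_p}$-measurable, and by (F3) $O_p$ has uniformly
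Gaussian tails given $\sF_{\tau_p}$, under either measure. Enlarge
$G_k\cap\{p\le q\}$ to $G_{k,p}$, condition on $\sF_{\tau_p}$, and discard
the irregular paths again. Then \eqref{three} gives
$\Sigma[|R|]\le C\sqrt e+C/K+o(1)$ under both measures. Altogether,
\begin{equation}
\bigl|(E-E')[h(Z_{t_0})f(Z_{t_1})]\bigr|
\le C\sqrt{C_K\sE(d)+\omega_K(\eta)}+C/K+o(1). \label{final}
\end{equation}
Choose $K$, then $\eta$, then an integer $N$, so that
$C\sqrt{C_K/N+\omega_K(\eta)}+C/K<\varepsilon/2$. Choose $N$ values of $d$,
small enough that the $o(1)$ is less than $\varepsilon/2$, and such that the
intervals $[\eta d,(K+3)d]$ are disjoint. Let $\sT$ be the union of the
corresponding grids. The $N$ numbers $\sE(d)$ sum to at most $1$, so one of
them is at most $1/N$. Apply \eqref{final} with that value of $d$. \done

\subsection{The Markov model.}
\noindent{\sc Proof of Theorem \ref{main}(ii).} Two Markov models with
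marginals $m$ are solutions, by Proposition \ref{p1}(b). By Proposition
\ref{p3} they have the same two-dimensional distributions, so they are
equal.

For existence, start from the solution $Q$ found in part (i). For finite
$\sT\subset(0,\infty)$, let $Q^\sT$ be obtained by drawing the path, from
each time $u\in\sT$ until the next, from its $Q$-conditional law given
$Z_u$. This device is used in \cite{BS}, and in \cite{BJ,Pi} to construct
Markov processes. By (F1), $Q^\sT$ is a solution with marginals $m$, and it
is Markov at each time of $\sT$.

For $0<u<v$, let $T^\sT_{uv}f(Z_u)$ be the $Q^\sT$-conditional mean of
$f(Z_v)$ given $Z_u$. Proposition \ref{p3} says that for bounded $f$ the net
$T^\sT_{uv}f$ is Cauchy in $L^1(m_u)$ as $\sT$ increases. Call its limit
$T_{uv}f$. These operators are contractions in both $L^1$ and $L^\infty$.
So for $0<v_1<\dots<v_r$ and bounded $f_1,\dots,f_r$,
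\begin{equation}
E^{Q^\sT}\prod_lf_l(Z_{v_l})\longrightarrow
m_{v_1}\bigl(f_1T_{v_1v_2}(f_2\cdots T_{v_{r-1}v_r}f_r)\bigr). \label{fdd}
\end{equation}
The laws $Q^\sT$ are tight, since the volatility is locally bounded on
$(0,\infty)$ and the law of $\sup_{u\le t}|X_u|$ is fixed by $m_t$. They
therefore converge weakly to a law $P$ with marginals $m$.

Because the marginals are fixed, an integrable Borel function of $Z_v$, or
of $(t,Z_t)$ under a time integral, can be approximated in mean by bounded
continuous functions, uniformly in $\sT$. It follows that the right side of
\eqref{fdd} gives the finite-dimensional laws of $P$, so $P$ is Markov. It
also follows that $X_t$ and $X_t^2-\int_0^ta(u,Z_u)\,du$ remain martingales
in the limit, so $P$ is a solution.

For the strong Markov property, let $M_t=E[f(Z_{t_1})\,|\,\sF_t]$ and
$w_u(Z_u)=E[f(Z_{t_1})\,|\,Z_u]$. Given $(t,z)$ and $d=2^{-r}$, put
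$t'=\delta\lfloor t/\delta\rfloor$ and $u=t'+3\delta$. Let $w^r(t,z)$ be the
integral of $w_u$ against the following measure, or $0$ if this is
undefined. If $D(z)>0$, take the law at time $u$ of the frozen diffusion
from $(t,z)$, killed when $D=0$. If $x=s$, take $\nu_{t',b,i}$ with
$b=d\lceil s/d\rceil$, and if $x=i$ take its mirror image. By (F2) and
\eqref{steer}, on $\{0<\tau<t_1\}$ we have for all large $r$
\[
w^r(\tau,Z_\tau)=E[Y^{(r)}M_u\,|\,\sF_\tau].
\]
Here the weights $Y^{(r)}\ge0$ have an $\sF_\tau$-measurable bound
independent of $r$, and their conditional means tend to $1$. Since $M$ is
right-continuous, the limit is $M_\tau$, and we may take
$w=\limsup_rw^r$. \done

\noindent{\sc Remarks.} (i) Uniqueness also holds in Lowther's sense, among
all continuous local martingales for which $Z$ is strong Markov with a Borel
family of laws $P_{t,z}$, with no assumption on $\langle X\rangle$. Indeed,
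put $A_t=t+\langle X\rangle_t$. The argument of Proposition \ref{p1}(b),
applied at the stopping times inverse to $A$, gives
$d\langle X\rangle=\phi(t,Z_t)\,dA$ for a Borel function $\phi$. The set
$\{\phi=1\}$ is $m_t\,dt$-null, so it is not charged by $d\langle X\rangle$,
by Proposition \ref{p1}(a). Thus $\langle X\rangle$ is absolutely
continuous, and Theorem \ref{main} applies.

(ii) For a positive price $x_0+X$, replace $\sX$ by $\sX\cap\{i>-x_0\}$, and
the barriers $-n$ by a sequence decreasing to $-x_0$. The proof is
unchanged.

(iii) Unlike Lowther's theorem, ours needs the local bounds in \eqref{hyp}.
We make no claim without them.

\section{An example.}\label{example}
Theorem \ref{main}(ii) would be routine if \eqref{sde} were unique in law,
as it is when $a$ is elliptic and depends only on $(t,x)$. The following
example shows that this route is closed. The idea of passing a discrepancy
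up through infinitely many scales goes back to Nadirashvili's example
\cite{Na} in three dimensions.

\begin{proposition}\label{p4}
There is a function $a(t,x,s)$, lying between two positive constants and
smooth on $\{x<s\}$, for which \eqref{sde} has two Markov solutions with
different values of $EX_t^2$ for some $t$.
\end{proposition}

\pf Here $B$ is a Brownian motion, with maximum $S$ and hitting times $H_b$,
and $V=S-B$. Fix a smooth nonzero $\beta:\R\to[0,1]$ supported in
$[\frac14,1]$, and set
\[
p=P\Bigl(\int_0^{H_1}\beta(V_u)\,du\ge1\Bigr)>0,\qquad \kappa=p^2/24.
\]
Let $\ell\ge12/\kappa$ be a multiple of $3$. For a large integer $L$, put
$h=\kappa/(20L)$, $\epsilon=L^{-2}$ and $d_n=L^{-n}$. Let
$\varphi:\R\to[0,1]$ be smooth with period $1$, equal to $0$ within $h$ of
$\Z$, and equal to $1$ at distance $2h$ or more from $\Z$. Define
\[
c(t,v,s)=\epsilon+\sum_{n\ge0}\beta\Bigl(\frac v{d_n}\Bigr)\,
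\varphi\Bigl(\frac{t-\kappa d_{n+1}s/2}{d_n^2}\Bigr),\qquad
a(t,x,s)=\frac1{c(t,s-x,s)}.
\]
The terms have disjoint supports, so $\epsilon\le c\le1+\epsilon$. If $T$ is
an adapted solution of
\begin{equation}
T_u=\int_0^uc(T_r,V_r,S_r)\,dr, \label{clock}
\end{equation}
then $X_t=B(T^{-1}(t))$ solves \eqref{sde}, and $EX_t^2=E\,T^{-1}(t)$.

Let $c^{N,-}$ keep only the terms with $n<N$, and let
$c^{N,+}=c^{N,-}+\one_{\{v\le d_N\}}$. These are Lipschitz in $t$, so they
give unique clocks $T^{N,\pm}$. By comparison, $T^{N,-}\uparrow T^-$ and
$T^{N,+}\downarrow T^+$, and every solution of \eqref{clock} lies between
them. Since $V_u>0$ for almost every $u$, dominated convergence shows that
$T^\pm$ solve \eqref{clock}. A maximal or minimal solution remains so when
restarted at a later time, so the corresponding solutions of \eqref{sde} are
Markov. It remains to show that $P(T^+\ne T^-)>0$.

Fix $N$, and for $n\le N$ put
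\[
A_n^\pm(u)=\int_0^u\one_{\{V_r\le d_n\}}\,(dT^{N,\pm}_r-\epsilon\,dr).
\]
Its increments are bounded by the time that $V$ spends in $[0,d_n]$. Over
$[H_b,H_{b+\ell d_n}]$ that time has mean $2\ell d_n^2$ and second moment
$Cd_n^4$, where $C$ depends only on $\ell$. We claim that, for every
$b\ge0$, the increments over this interval satisfy
\begin{equation}
E[\Delta A_n^+\,|\,\sF_{H_b}]\ge\kappa\ell d_n^2,\qquad
E[\Delta A_n^-\,|\,\sF_{H_b}]\le\kappa\ell d_n^2/4. \label{phases}
\end{equation}
This is clear for $n=N$. Assume it for $n+1$, and rescale so that $d_n=1$.

Divide $[b,b+\ell]$ into $L$ equal blocks. By Doob's inequality, the partial
sums of the block increments of $A_{n+1}^\pm$ differ from their compensators
by $O(L^{-3/2})=o(h)$ in $L^2$. So there is an event, whose conditional
probability tends to $1$ as $L\to\infty$ uniformly in $N,n,b$, on which
\begin{equation}
\Delta A^+_{n+1}\ge\frac{\kappa\,\Delta S}{L}-\frac h2,\qquad
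\Delta A^-_{n+1}\le\frac{\kappa\,\Delta S}{4L}+\frac h2 \label{lln}
\end{equation}
over every subinterval of $[H_b,H_{b+\ell}]$. We may also require that
$V<L/4$ throughout, and that $\epsilon(H_{b+\ell}-H_b)\le h/2$. On this good
event, for either sign,
\[
dT=\epsilon\,du+dA_n,\qquad dA_n=dA_{n+1}+\beta(V)\varphi(\theta)\,du,
\qquad \theta\equiv T-\kappa S/(2L).
\]

For the lower clock, \eqref{lln} shows that $\theta$ rises by at most $h$
while it stays within $h$ of an integer. So it cannot cross any interval
$[k-h,k+h]$ upwards, and
$\Delta A_n^-\le1+2h+\kappa\ell/(2L)\le2$. The bad event contributes at most
$1$ to the mean when $L$ is large, and $3\le\kappa\ell/4$.

For the upper clock, divide $[b,b+\ell]$ into $\ell/3$ triples of unit
intervals. Call a triple {\em rich} if $\int\beta(V)\,du\ge1$ while $S$
crosses its first interval, and again while $S$ crosses its third. This has
probability $p^2$. On the good event, $A_n^+$ gains at least $\frac14$ on
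each rich triple. For otherwise $\theta$ is within $2h$ of $\Z$ at some time
in the first crossing and at some time in the third. Between these times
$\Delta S\ge1$, so by \eqref{lln}
\[
4h<10h-h/2\le\Delta\theta\le\tfrac14+h/2<1-4h,
\]
which is impossible. Thus the mean of $\Delta A_n^+$ is at least
$\ell(p^2-o(1))/12\ge\kappa\ell$.

This proves \eqref{phases}, for an $L$ independent of $N$ and $n$. Taking
$n=0$ and letting $N\to\infty$ gives
$E[T^+(H_\ell)-T^-(H_\ell)]\ge3\kappa\ell/4$, by dominated
convergence. \done

\section{Hedging.}\label{hedge}
A solution of \eqref{sde} may contain randomness which cannot be hedged,
since it may choose at random between different continuations. The Markov
model contains none after time zero.

\begin{theorem}
In the Markov model of Theorem \ref{main}, for every $t_0>0$, every
square-integrable functional $\Phi$ of the path has the form
\[
\Phi=E[\Phi\,|\,\sF_{t_0}]+\int_{t_0}^\infty\theta_u\,dX_u
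\]
with $\theta$ predictable and $E\int\theta^2\,d\langle X\rangle<\infty$. If
$a$ and $1/a$ are bounded on bounded sets, then
$\Phi=E\Phi+\int_0^\infty\theta_u\,dX_u$.
\end{theorem}

\pf By stopping at $\zeta_n$ we may assume \eqref{U}. By the Markov property
and density, it suffices to take $\Phi=f(Z_{t_1})$ with $|f|\le1$. Write
\[
M_t\equiv E[\Phi\,|\,\sF_t]=M_{t_0}+\int_{t_0}^t\theta\,dX+N_t,
\]
with $N$ orthogonal to $X$. Uniqueness for a martingale problem implies the
representation property \cite{JY}. So by (F1) and (F2), $N$ is constant from
any stopping time until the next time that $D=0$.

Take the grid $(u_k)$ of Proposition \ref{p3}, and work on
$\Gamma_d=\{S_{t_0}-I_{t_0}>10d\}$. Define successive cycles
$[\rho_r,\sigma_r]$, with $\sigma_0=t_0$, as follows. Let $\rho_r$ be the
first time from $\sigma_{r-1}$ on at which $D=0$. Let $\sigma_r$ be the
first later time which is a grid time, or at which $D=2d$, or at which an
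extremum reaches a new multiple of $d$. Then $N$ moves only during cycles.

If $\rho_r<t_1-3\delta$, Proposition \ref{p2} or its mirror image applies
with $K=2$ at both $\rho_r$ and $\sigma_r$, with the same reference law. By
the Markov property, $E[YM_{t+3\delta}\,|\,\sF_\tau]$ has the same value at
these two times. So $(M_{\sigma_r}-M_{\rho_r})^2$ is at most twice the sum
of the two right sides of \eqref{poincare}. By the definition of $\tau^*$,
an interval $(\tau,\tau^*]$ contains a bounded number of cycle endings of
each of the three kinds. Each instant is therefore counted a bounded number
of times, and in the notation \eqref{energy}
\[
E[N^2_{t_1-3\delta};\Gamma_d]\le C\bigl(\sE(d)+\omega_2(\eta)\bigr).
\]
Here $M$ is fixed, so $\sE(d)\to0$ as $d\to0$ by dominated convergence.
Letting $\eta\to0$ shows that $N=0$ on $[t_0,t_1)$. Since $\Phi$ is
$\sF_{t_1-}$-measurable, $N_{t_1}=0$ also.

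For the last assertion we must show that $\sF_0$ is trivial, and may assume
that $\lambda\le a\le\Lambda$ on $(0,1]\times\sX$. Suppose that $A\in\sF_0$
and $0<P(A)<1$. By the Markov property,
\[
P(A\,|\,Z_t)=P(A\,|\,Z_u,\,u\ge t)\to\one_A\qquad(t\downarrow0).
\]
So the common mass of the laws of $Z_t$ under the two solutions
$P(\cdot\,|\,A)$ and $P(\cdot\,|\,A^c)$ tends to zero. Let $\rho$ be the
first time that $D=2d$. The law of $Z_\rho$ on
$\{\langle X\rangle_\rho\le\lambda d^2\}$ is the same for all solutions, and
has a positive mass independent of $d$. By \eqref{minor}, the laws of
$Z_{3d^2}$ under any two solutions have a common mass bounded away from
zero. This is a contradiction. \done

\end{document}
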